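\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cC}{\mathcal C}
\newcommand{\vH}{\vec{\mathcal H}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Reg}{\mathcal R(\Gamma)}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{A short proof of the Belishev--Demchenko theorem on the algebra of solenoidal eikonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maxwell system on a compact Riemannian 3-manifold with boundary
gives rise to a family of self-adjoint operators, the solenoidal
eikonals. Belishev and Demchenko proved that the C*-algebra they
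generate, taken modulo compact operators, is the algebra of continuous
functions on the manifold.

We give an elementary proof of this theorem. The main step uses only a
partition of unity and the Cauchy--Schwarz inequality. It applies to
any continuous function in place of a distance function, and so it
also gives a formula for the isomorphism.
\end{abstract}

\section{Introduction}
\subsubsection*{About the paper}
In the algebraic form of the boundary control method \cite{B03},
\cite{B09}, an unknown manifold $\Omega$ is found as the spectrum of
an algebra built from boundary measurements. Belishev and Demchenko
\cite{BD12}, \cite{BD13} carried this approach over to
electrodynamics. There the measurements yield a noncommutative algebra
$\fE$. The main theorem of \cite{BD13} (Theorem 2 there) says that the
factor of $\fE$ by its compact operators is isometrically isomorphic
to $C(\Omega)$.

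Our purpose is to prove that theorem more simply, with the same
hypotheses and the same conclusion.

\subsubsection*{Content}
\noindent{\bf Eikonals.}\ \ To each $f\in C(\Omega)$ we attach a
self-adjoint operator $\eps[f]$ in the space of curls. Its spectral
subspaces are spanned by the curls of fields supported in the sets
$\{f<s\}$. The solenoidal eikonals correspond to distance functions
$f$. Lemma~\ref{L1} says that $\eps[f]$ is a compact perturbation of
multiplication by $f$.
\medskip

\noindent{\bf Algebras.}\ \ It follows that, modulo compact operators,
$f\mapsto\eps[f]$ is an isometric homomorphism. This is the required
isomorphism (Theorem~\ref{T}).
\medskip

\noindent{\bf Appendix.}\ \ To prove Lemma~\ref{L1}, we cover $\Omega$
by $N$ layers, on each of which $f$ varies by $O(1/N)$. On the curl of
a field supported in one layer, $\eps[f]$ and $f$ act as the same
constant, up to $O(1/N)$. Summation over the layers costs a factor
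$\sqrt N$, plus a term controlled by the vector potential. That term
disappears on weakly null sequences, as one sees from Fourier series.

\subsubsection*{Comments}
{\bf The earlier proof.}\ \ The argument of \cite{BD12}, \cite{BD13}
builds on a technique of Demchenko (cf.\ \cite{D}). The difference
between an eikonal and the multiplication operator is written as an
integral of differences of projections. A quadratic identity for this
integral is derived with the help of elliptic regularity up to the
boundary. Then one estimates the curl and the divergence of the
difference, checks a boundary condition, and applies the compact
embedding theorem for the Maxwell operator. In \cite{BD13} a second
compactness lemma, on compressions of multiplication operators, is
proved separately by local Helmholtz decompositions.

The inequality (\ref{key}) below replaces the identity, the regularity
theory, the curl and divergence estimates, the boundary condition and
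the second lemma. What we need in place of the embedding theorem is
proved in full. The earlier method does yield a smoothing property of
the difference; the theorem does not require it, and we do not recover
it.

Later accounts of the subject are \cite{BDP} and \cite{B17}, which we
know only from their abstracts. We are not aware of a proof other than
the one just described.
\medskip

\noindent{\bf What is borrowed.}\ \ The plan of comparing eikonals
with multiplication operators, and the computation of the factor norm
on fields concentrating at a point, are taken from \cite{BD13}.
Cutting the range of a function into short intervals is a familiar
device, used in the Weyl--von Neumann theorem \cite[Ch.~X]{Kato} and
in Kasparov's lemma on pseudolocal operators \cite[Ch.~5]{HR}.
Lemma~\ref{L2} is a form of the known compactness property of the
Maxwell system \cite{Weck}; the reduction to a flat model in its proof
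follows an idea of Picard \cite{Pic}. Proposition~\ref{P} rests on the
standard argument for boundary distance functions \cite{KKL}. Our
contribution is the inequality (\ref{key}) and the use of $\eps[f]$
for all continuous $f$.

\section{Eikonals}
Throughout, $\Omega$ is a smooth compact connected oriented Riemannian
3-manifold with boundary $\Gamma\ne\emptyset$. The boundary is a part
of $\Omega$, so open sets and supports may meet it. All spaces and
algebras are real. For a subset $S$ of a Banach algebra, $\vee S$ is
the closed subalgebra generated by $S$.

\subsection{Scalar eikonals}
Let $\Reg$ be the family of subsets of $\Gamma$ diffeomorphic to a
closed disk. The {\it scalar eikonals} are the functions
$\tau_\sigma:=\dist(\cdot,\sigma)$, $\sigma\in\Reg$.

\begin{proposition}\label{P}
The scalar eikonals generate $C(\Omega)$.
\end{proposition}
\begin{proof}
We have $\tau_\sigma(x)\neq0$ whenever $x\notin\sigma$, so the
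eikonals have no common zero. By the Stone--Weierstrass theorem, it
remains to show that they separate points.

Let $\tau_\sigma(x)=\tau_\sigma(x')$ for all $\sigma$. Shrinking
$\sigma$ to a point gives $\dist(x,\gamma)=\dist(x',\gamma)$ for all
$\gamma\in\Gamma$. Hence $x$ and $x'$ have a common nearest boundary
point $\gamma$, at the same distance $r$. If $r=0$, then
$x=\gamma=x'$. If $r>0$, shortest paths from $\gamma$ to $x$ and to
$x'$ meet $\Gamma$ only at $\gamma$. They are therefore geodesics, and
they are normal to $\Gamma$ by the first variation formula. Having the
same initial data and the same length, they coincide.
\end{proof}

\subsection{Solenoidal operator eikonals}
\subsubsection*{Solenoidal spaces}
Let $\vH$ be the Hilbert space of square-integrable vector fields on
$\Omega$. For an open set $A\subset\Omega$ put
$$
\cC\langle A\rangle:=\overline{\{\curl h\mid h\in\vec
C^\infty(\Omega),\ \supp h\subset A\}}\subset\vH .
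$$
The elements of this subspace vanish outside $A$, and the subspace is
nonzero if $A\neq\emptyset$. The {\it space of curls} is
$\cC:=\cC\langle\Omega\rangle$.\footnote{In \cite{BD13} it is written
as $\{\curl h\mid h,\curl h\in\vH\}$. This is the same space: the
latter set is closed, being a summand of the Hodge decomposition
\cite{Sch}, and smooth fields are dense in the graph norm of $\curl$.
These facts belong to the setting of \cite{BD13} and play no further
role here.}

\subsubsection*{Operators $\eps[f]$}
For $f\in C(\Omega)$ and $s\in\mathbb R$, let $Y^s_f$ be the
orthogonal projection in $\cC$ onto $\cC\langle\{f<s\}\rangle$. These
projections increase with $s$, vanish for $s\leqslant\min f$, and
equal the identity for $s>\max f$. They are strongly left-continuous,
because a compact subset of $\{f<s\}$ lies in $\{f<s'\}$ for some
$s'<s$. Thus they form the spectral family of a self-adjoint operator
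in $\cC$,
\begin{equation}\label{def}
\eps[f]:=\int_{\mathbb R}s\,dY^s_f,\qquad
\|\eps[f]\|\leqslant\|f\|_{C(\Omega)} .
\end{equation}
The set $\{\tau_\sigma<s\}$ is the metric $s$-neighborhood of
$\sigma$. So the operators
$$
\eps_\sigma:=\eps[\tau_\sigma],\qquad\sigma\in\Reg,
$$
are exactly the {\it solenoidal eikonals} of \cite{BD13}.

Let $\check f$ denote multiplication by $f$ in $\vH$. All the analysis
we need is contained in the next statement, which is proved in the
Appendix.

\begin{lemma}\label{L1}
For every $f\in C(\Omega)$, the operator $\eps[f]-\check f:\cC\to\vH$
is compact.
\end{lemma}

\section{Algebras}
\subsection{Handbook}
Let $\fB$ be the algebra of bounded operators in $\cC$, let $\fK$ be
the ideal of compact ones, and let $\pi:\fB\to\fB/\fK$ be the factor
map. Thus $\|\pi A\|=\inf_{K\in\fK}\|A+K\|$.

For a closed $*$-subalgebra $\fA\subset\fB$, the natural map of
$\fA/(\fA\cap\fK)$ onto $\pi\fA$ is an isometry, and we identify these
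two algebras. Over $\mathbb C$ this holds because injective
$*$-homomorphisms of C*-algebras are isometric
\cite[Theorem~3.1.5]{Mur}. The real case follows by passing to
$\fA+i\fA$, since taking the real part of an operator preserves
compactness and does not increase the norm.

\subsection{Algebra $\fE$}
Put
$$
\fE:=\vee\{\eps_\sigma\mid\sigma\in\Reg\},\qquad
\dot\fE:=\fE/(\fE\cap\fK)=\vee\{\pi\eps_\sigma\mid\sigma\in\Reg\}.
$$

\begin{theorem}[Belishev--Demchenko]\label{T}
The C*-algebra $\dot\fE$ is commutative, and there is an isometric
isomorphism $j$ of $C(\Omega)$ onto $\dot\fE$ such that
$j(\tau_\sigma)=\pi\eps_\sigma$ for all $\sigma\in\Reg$.
\end{theorem}
\begin{proof}
Define $j:C(\Omega)\to\fB/\fK$ by
$$
j(f):=\pi\eps[f].
$$
Write $A\approx B$ if $A-B$ is compact as an operator from $\cC$ to
$\vH$. For $f,g\in C(\Omega)$ and $\alpha,\beta\in\mathbb R$,
Lemma~\ref{L1} gives
\begin{gather*}
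\alpha\eps[f]+\beta\eps[g]\approx\alpha\check f+\beta\check g
\approx\eps[\alpha f+\beta g],\\
\eps[f]\,\eps[g]\approx\check f\,\eps[g]\approx\check f\check g
\approx\eps[fg].
\end{gather*}
Hence $j$ is a homomorphism. It respects the involution, since every
$\eps[f]$ is self-adjoint.

By (\ref{def}), $\|j(f)\|\leqslant\|f\|_{C(\Omega)}$. For the converse,
take $x_0\in\Omega$ and unit vectors $y_n\in\cC\langle B_n\rangle$,
where $B_n$ is the open ball of radius $1/n$ about $x_0$. The volume
of $B_n$ tends to zero, so $y_n\to0$ weakly. For every $K\in\fK$,
Lemma~\ref{L1} yields
$$
\|\eps[f]+K\|\geqslant\|(\eps[f]+K)y_n\|=\|fy_n\|+o(1)
\longrightarrow|f(x_0)| .
$$
Thus $j$ is an isometry. By Proposition~\ref{P}, its range is
$\vee\{j(\tau_\sigma)\mid\sigma\in\Reg\}=\dot\fE$. In particular,
$\dot\fE$ is commutative.
\end{proof}

\subsubsection*{On reconstruction}
By Theorem~\ref{T}, the spectrum of $\dot\fE$ is homeomorphic to
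$\Omega$, and the Gelfand transform takes $\pi\eps_\sigma$ to
$\tau_\sigma$. This is all that the solution of the inverse problem in
\cite[Sections 3.3 and 4.4]{BD13} requires of the algebra, so that
solution applies without change.

\section{Appendix}
Below, $\|\cdot\|$ is the $L_2$-norm and $\wedge$ is the vector
product. We use the product rule
\begin{equation}\label{rule}
\curl(\varphi h)=\varphi\curl h+\nabla\varphi\wedge h,
\end{equation}
for smooth $\varphi$ and $h$ only, and the following fact about vector
potentials.

\begin{lemma}\label{L2}
If $y_n\to0$ weakly in $\cC$, then there are $h_n\in\vec
C^\infty(\Omega)$ such that
\begin{equation}\label{pot}
\|h_n\|\to0,\qquad\|\curl h_n-y_n\|\to0 .
\end{equation}
\end{lemma}

\subsection{Proof of Lemma~\ref{L1}}
Put $D:=\eps[f]-\check f$. First let $u\in\cC\langle\{a<f<b\}\rangle$.
Then $Y^b_fu=u$. Also $Y^a_fu=0$, since $u$ vanishes on $\{f<a\}$. So
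the spectral measure of $u$ is carried by $[a,b]$. With $c=(a+b)/2$,
both $\|\eps[f]u-cu\|$ and $\|fu-cu\|$ are at most
$\frac{b-a}2\|u\|$, whence
\begin{equation}\label{layer}
\|Du\|\leqslant(b-a)\,\|u\| .
\end{equation}

Fix $\ell>\max f-\min f$. Given $N$, cover $[\min f,\max f]$ by $N$
open intervals $I_1,\dots,I_N$ of length $\ell/N$. Choose a smooth
partition of unity $\varphi_1,\dots,\varphi_N\geqslant0$ on $\Omega$
with $\supp\varphi_m\subset f^{-1}(I_m)$. Since
$\sum_m\varphi_m^2\leqslant1$, the Cauchy--Schwarz inequality gives
$$
\sum_{m=1}^N\|\varphi_my\|\leqslant\sqrt N\,\|y\|,\qquad y\in\vH .
$$
For a smooth field $h$, write $\curl h=\sum_m\curl(\varphi_mh)$ and
apply (\ref{layer}) to each term. By (\ref{rule}),
\begin{equation}\label{key}
\|D\curl h\|\leqslant\frac\ell N\sum_{m=1}^N\|\curl(\varphi_mh)\|
\leqslant\frac\ell{\sqrt N}\,\|\curl h\|+C_N\|h\|,
\end{equation}
where $C_N=\frac\ell N\sum_m\max|\nabla\varphi_m|$.

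Now let $y_n\to0$ weakly in $\cC$, and take $h_n$ from Lemma~\ref{L2}.
As $D$ is bounded, (\ref{pot}) and (\ref{key}) imply
$$
\limsup_{n\to\infty}\|Dy_n\|=\limsup_{n\to\infty}\|D\curl h_n\|
\leqslant\frac\ell{\sqrt N}\,\sup_n\|y_n\| .
$$
Since $N$ is arbitrary, $\|Dy_n\|\to0$. Hence $D$ is compact.\qed

\subsection{Proof of Lemma~\ref{L2}}
The lemma is an immediate consequence of the Rellich theorem and the
classical existence of a bounded right inverse $\cC\to\vec
H^1(\Omega)$ of $\curl$ \cite{Sch}. For completeness we give a direct
proof that uses neither.

Changing $y_n$ by at most $1/n$ in norm, we may assume that it is the
curl of a smooth field. Then $y_n$ is smooth and divergence-free.
\medskip

\noindent{\bf A cube.}\ \ Consider first a weakly null sequence of
smooth divergence-free fields $y_n$ on the Euclidean cube $Q=[0,1]^3$.
Extend them to the torus $\mathbb R^3/(2\mathbb Z)^3$ so that the
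component $y_n^p$ is even in $x^p$ and odd in the other two variables.
The extension is divergence-free in each of the eight cubes, and its
normal component has no jump across their faces. So it is
divergence-free on the torus in the sense of distributions. By
oddness, its mean is zero. Thus
$$
y_n=\sum_{k\ne0}c_n(k)\,e^{ik\cdot x},\qquad k\cdot c_n(k)=0,
$$
where $k$ runs over the dual lattice. The fields
$$
h_n:=\sum_{0<|k|\leqslant R_n}\frac{ik\wedge c_n(k)}{|k|^2}\,e^{ik\cdot x}
$$
are real and smooth, and $\curl h_n$ is the partial sum of the series
for $y_n$ over $|k|\leqslant R_n$. Choose $R_n$ so that $\|\curl
h_n-y_n\|\leqslant1/n$. By weak convergence, $c_n(k)\to0$ for each $k$,
and the sums $\sum_k|c_n(k)|^2$ are bounded. Therefore
$$
\|h_n\|^2\leqslant8\sum_{k\neq0}|k|^{-2}|c_n(k)|^2\longrightarrow0,
$$
and (\ref{pot}) holds on $Q$.
\medskip

\noindent{\bf The manifold.}\ \ Every point of $\Omega$ has a closed
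neighborhood that a positively oriented chart maps onto $Q$ (for a
boundary point, one face lies in $\Gamma$). Let $g$ be the metric
tensor in this chart. The components $\sqrt{\det g}\,y_n^p$ form a
field with zero Euclidean divergence. Moreover, $\sqrt{\det g}\,(\curl
h)^p$ are the components of the Euclidean curl of
$(g_{pq}h^q)_{p=1}^3$. The Riemannian and Euclidean $L_2$-norms are
equivalent. So the previous step gives smooth fields satisfying
(\ref{pot}) on this neighborhood.

Cover $\Omega$ by the relative interiors of finitely many such
neighborhoods. Let $h_{n,r}$ be the fields found on the $r$-th of
them, and let $\{\zeta_r\}$ be a subordinate smooth partition of
unity. Then $h_n:=\sum_r\zeta_rh_{n,r}$ is smooth and tends to zero in
$\vH$. By (\ref{rule}),
$$
\curl h_n-y_n=\sum_r\big[\zeta_r(\curl h_{n,r}-y_n)
+\nabla\zeta_r\wedge h_{n,r}\big]
$$
also tends to zero.\qed

\end{document}
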